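\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\IA}{\mathcal{I}_\alpha}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Dsup}{\overline{\mathscr{D}}}
\newcommand{\Dinf}{\underline{\mathscr{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qp}{\mathbb{Q}_+}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Interval partitions with diversity form a Lusin space]{A short proof that interval partitions\\ with diversity form a Lusin space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel introduced two metrics on interval partitions. They proved that the first is a complete metric for the Hausdorff topology, and that the second, which also controls $\alpha$-diversity, defines a Lusin space with the same Borel sets as the Hausdorff metric. We give short, elementary proofs of both theorems. The main observation is that the second space is homeomorphic to the graph of an explicit Borel map, which records the diversity at each rational point, weighted by the distance from that point to the nearest partition point. There is then no need to construct a completion.
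\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We use the following notion, which goes back to Aldous \cite[Section 17]{Aldous} and Pitman \cite[Chapter 4]{CSP}, with the notation of Forman, Pal, Rizzolo and Winkel \cite{FPRW}.

\begin{definition}
Let $0\le L<\infty$. An \emph{interval partition} of $[0,L]$ is a collection $\beta$ of pairwise disjoint, non-empty open intervals $U=(a,b)\subset[0,L]$, called \emph{blocks}, whose \emph{masses} $|U|=b-a$ add up to $\|\beta\|:=L$. The set of all interval partitions, with $L$ arbitrary, is $\IH$.
\end{definition}

The excursion intervals of a Brownian bridge are a standard example. For this and other regenerative partitions, see Gnedin and Pitman \cite{GP}. Such partitions have infinitely many blocks, and the number of blocks is replaced by a renormalized count. Throughout, $\alpha\in(0,1)$ is fixed.

\begin{definition}
For $\beta\in\IH$, $t\in[0,\infty]$ and $h>0$, let
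\[
 N_h(\beta,t):=\#\{(a,b)\in\beta\colon b-a>h,\ b\le t\}.
\]
The set $\IA$ of \emph{interval partitions with diversity} consists of those $\beta\in\IH$ for which
\begin{equation}\label{eq:div}
 \D_\beta(t):=\lim_{h\downarrow0}\Gamma(1-\alpha)h^\alpha N_h(\beta,t)
\end{equation}
exists in $[0,\infty)$ for all $t\in[0,\|\beta\|]$, or equivalently for all $t\in[0,\infty]$.
\end{definition}

The function $\D_\beta$ is non-decreasing. On each block $U$ it takes a constant value $\D_\beta(U)$, and on $[\|\beta\|,\infty]$ it equals the \emph{total diversity} $\D_\beta(\infty)$.

Total diversity is not continuous under the Hausdorff metric $d_H$. This led the authors of \cite{FPRW} to introduce a complete metric $d_H'$ on $\IH$ that generates the Hausdorff topology, and a stronger metric $d_\alpha$ on $\IA$. Their central result is that $(\IA,d_\alpha)$ is Lusin. For $\alpha=1/2$ this appeared earlier in \cite[Appendix A]{FPRW16}. These spaces underlie the interval partition diffusions of \cite{PartA} and the construction of the Aldous diffusion in \cite{AD}, where diversities are distances in a tree.

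The proof in \cite{FPRW} builds a countable dense subset of $\IA$ by inserting blocks into a reference partition. It then identifies the completion of $(\IA,d_\alpha)$ as a space of partitions paired with increasing functions. Finally, it shows that $\IA$ is Borel in this completion, using truncations to finitely many blocks, the Skorokhod space and a measurable enumeration of jumps from the theory of point processes. We are not aware of a different proof in the literature.

Our aim is to prove both main theorems of \cite{FPRW} without these constructions. We keep the idea of pairing a partition with its diversities, but place the pair in an ordinary product space. Specifically, we show that the $d_\alpha$-topology is generated by $d_H$ together with countably many real-valued Borel functions. Hence $(\IA,d_\alpha)$ is homeomorphic to the graph of a Borel map, and this gives separability, the Lusin property and the equality of Borel $\sigma$-algebras at once. Completeness of $d_H'$, which \cite{FPRW} derives from the completion just mentioned, will follow from a single inequality for Lebesgue measure.

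In Section \ref{sec:results} we recall the metrics, state the theorems and indicate which ideas are borrowed. Section \ref{sec:proofs} contains the proofs.

\section{The metrics and statement of main results}\label{sec:results}

For $\beta\in\IH$, let $C_\beta:=[0,\|\beta\|]\setminus\bigcup_{U\in\beta}U$ be its set of \emph{partition points}. The blocks are the bounded components of $\R\setminus C_\beta$, so $\beta\mapsto C_\beta$ is a bijection from $\IH$ onto the set of Lebesgue-null compact subsets of $[0,\infty)$ that contain $0$. Writing $\rho_\beta(t):=\min_{s\in C_\beta}|t-s|$, the \emph{Hausdorff metric} is
\[
 d_H(\beta,\gamma):=\max\Big\{\max_{t\in C_\beta}\rho_\gamma(t),\ \max_{s\in C_\gamma}\rho_\beta(s)\Big\}.
\]
Both $\|\beta\|=\max C_\beta$ and $\rho_\beta(t)$, for fixed $t$, are $1$-Lipschitz functions of $\beta$ under $d_H$.

A \emph{correspondence} from $\beta$ to $\gamma$ is a list $(U_j,V_j)_{1\le j\le k}$, $k\ge0$, in which $U_1,\dots,U_k$ are distinct blocks of $\beta$ and $V_1,\dots,V_k$ are distinct blocks of $\gamma$, both taken from left to right. We call these blocks \emph{matched}. Consider the quantities
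\begin{enumerate}
 \item[(i)] $\sum_{j}\big||U_j|-|V_j|\big|+\|\beta\|-\sum_{j}|U_j|$,
 \item[(ii)] $\sum_{j}\big||U_j|-|V_j|\big|+\|\gamma\|-\sum_{j}|V_j|$,
\end{enumerate}
and, when $\beta,\gamma\in\IA$, also
\begin{enumerate}
 \item[(iii)] $\max_{j}|\D_\beta(U_j)-\D_\gamma(V_j)|$, read as $0$ if $k=0$,
 \item[(iv)] $|\D_\beta(\infty)-\D_\gamma(\infty)|$.
\end{enumerate}

\begin{definition}[\cite{FPRW}]
The \emph{Hausdorff distortion} of a correspondence is the larger of (i) and (ii), and its \emph{$\alpha$-distortion} is the largest of (i)--(iv). Their infima over all correspondences from $\beta$ to $\gamma$ are denoted by $d_H'(\beta,\gamma)$ and $d_\alpha(\beta,\gamma)$, respectively.
\end{definition}

The next two statements are Theorems 2.2 and 2.3 of \cite{FPRW}.

\begin{theorem}\label{thm:H}
\begin{enumerate}
 \item[\rm(a)] The function $d_H'$ is a metric on $\IH$.
 \item[\rm(b)] Its topology is separable and coincides with that of $d_H$.
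 \item[\rm(c)] The set $\IH$ is complete under $d_H'$, but not under $d_H$.
 \item[\rm(d)] The subset $\IA$ of $\IH$ is Borel and dense.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:A}
\begin{enumerate}
 \item[\rm(a)] The function $d_\alpha$ is a metric on $\IA$.
 \item[\rm(b)] Its topology is strictly finer than the one that $d_H$ and $d_H'$ induce on $\IA$.
 \item[\rm(c)] The metrics $d_\alpha$, $d_H$ and $d_H'$ have the same Borel sets in $\IA$.
 \item[\rm(d)] The space $(\IA,d_\alpha)$ is Lusin: some Borel subset of a compact metric space is homeomorphic to it.
\end{enumerate}
\end{theorem}

We will deduce parts (c) and (d) of Theorem \ref{thm:A} from the following description of the topology. Let $\Qp$ be the set of positive rationals, give $\R^{\Qp}$ the product topology, and define
\begin{equation}\label{eq:w}
 w\colon\IA\to\R^{\Qp},\qquad w_q(\beta):=\rho_\beta(q)\,\D_\beta(q),\quad q\in\Qp.
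\end{equation}

\begin{theorem}\label{thm:graph}
The map $w$ is Borel under $d_H$, and $\beta\mapsto(\beta,w(\beta))$ is a homeomorphism from $(\IA,d_\alpha)$ onto a Borel subset of $(\IH,d_H)\times\R^{\Qp}$.
\end{theorem}

The reason for the weight in \eqref{eq:w} is that $\beta\mapsto\D_\beta(q)$ can fail to be $d_\alpha$-continuous only where $q\in C_\beta$, and this is exactly where $\rho_\beta(q)$ vanishes.

No result of \cite{FPRW} is assumed. We use two textbook facts.
\begin{enumerate}
 \item[(F1)] The non-empty compact subsets of $[0,L]$ form a compact space under the Hausdorff metric \cite[Theorem 7.3.8]{BBI}. Hence those of $[0,\infty)$ form a complete separable space.
 \item[(F2)] Every Polish (separable, completely metrizable) space is homeomorphic to a $G_\delta$ subset of the compact metrizable space $[0,1]^{\mathbb N}$ \cite[Theorem 4.14]{Kechris}.
\end{enumerate}

Three elementary steps follow the same ideas as \cite{FPRW}: composing correspondences for the triangle inequality, matching finitely many blocks to compare $d_H$ with $d_H'$, and discarding small blocks to distinguish $d_\alpha$ from $d_H$. The plan of testing \eqref{eq:div} at rationals and at jumps is also from there \cite[Lemma 3.11]{FPRW}; we carry it out by the familiar device of locating the jumps of a monotone function by its passage times over rational levels. Refining a topology so that given Borel functions become continuous is standard in descriptive set theory, see \cite[Section 13]{Kechris}. Formula \eqref{eq:tube} below is the classical one used in the study of Minkowski content, for instance by Lapidus and Pomerance \cite{LP}.

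\section{Proofs of Theorems \ref{thm:H}, \ref{thm:A} and \ref{thm:graph}}\label{sec:proofs}

It is convenient to view a correspondence $(U_j,V_j)_{1\le j\le k}$ from $\beta$ to $\gamma$ as a map $\phi$, with $\phi U_j:=V_j$, with $\phi U:=\emptyset$ for unmatched $U\in\beta$, and with $\phi\emptyset:=\emptyset$. Let $\phi^{-1}$ be the reverse correspondence $(V_j,U_j)_{1\le j\le k}$. Setting $|\emptyset|:=0$, quantities (i) and (ii) are $e(\phi)$ and $e(\phi^{-1})$, where
\[
 e(\phi):=\sum_{U\in\beta}\big||U|-|\phi U|\big|.
\]
We begin by tracking the endpoints of blocks.

\begin{lemma}\label{lem:ends}
\begin{enumerate}
 \item[\rm(a)] Let $\phi$ be a correspondence from $\beta$ to $\gamma$ with Hausdorff distortion at most $\delta$. Then each endpoint of a matched block $U$ is within $\delta$ of the corresponding endpoint of $\phi U$, and $d_H(\beta,\gamma)\le\delta$.
 \item[\rm(b)] Let $d_H(\beta_n,\beta)\to0$ and $U=(a,b)\in\beta$. Then for large $n$ there are blocks $U^n=(a_n,b_n)\in\beta_n$ such that $a_n\to a$ and $b_n\to b$.
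\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $t\in C_\beta$ and $s\in C_\gamma$ have the same number $i$ of matched blocks to their left. These blocks are $U_1,\dots,U_i$ and $V_1,\dots,V_i$. As $t$ lies in no block and $C_\beta$ is null,
\[
 t=\sum_{U\in\beta,\,U\subset[0,t]}|U|\ \le\ e(\phi)+\sum_{j\le i}|V_j|\ \le\ \delta+s.
\]
By symmetry, $|t-s|\le\delta$. This applies to corresponding endpoints of $U_j$ and $V_j$. Moreover, every $t\in C_\beta$ has such a partner $s$, namely the right endpoint of $V_i$, or $0$ if $i=0$. Likewise every $s\in C_\gamma$ has a partner $t$, so $d_H(\beta,\gamma)\le\delta$.

(b) Let $n$ be so large that $\delta_n:=d_H(\beta_n,\beta)<(b-a)/2$. The set $C_{\beta_n}$ avoids the interval $(a+\delta_n,b-\delta_n)$, but has points within $\delta_n$ of $a$ and of $b$. Take for $U^n$ the component of $\R\setminus C_{\beta_n}$ that contains this interval.
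\end{proof}

The next three propositions prove Theorem \ref{thm:H} and Theorem \ref{thm:A}(a).

\begin{proposition}\label{prop:metric}
Both $d_H'$ and $d_\alpha$ are metrics, with $d_H\le d_H'$ on $\IH$ and $d_H'\le d_\alpha$ on $\IA$.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{lem:ends}(a) and the second from the definition. Hence $d_H'$ and $d_\alpha$ separate points. They are finite and symmetric, and matching more and more blocks of $\beta$ with themselves shows that they vanish on the diagonal.

Let $\phi$ be a correspondence from $\beta$ to $\gamma$, and $\psi$ one from $\gamma$ to $\eta$. The composition $\psi\phi$ is a correspondence from $\beta$ to $\eta$, with reverse $\phi^{-1}\psi^{-1}$. Each block of $\gamma$ occurs at most once as $\phi U$, so
\[
 e(\psi\phi)\le\sum_{U\in\beta}\big||U|-|\phi U|\big|+\sum_{U\in\beta}\big||\phi U|-|\psi\phi U|\big|\le e(\phi)+e(\psi).
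\]
Thus (i) is subadditive under composition, and so is (ii), by reversal. The same holds for (iii) and (iv) by the triangle inequality in $\R$. Taking infima gives both triangle inequalities.
\end{proof}

\begin{proposition}\label{prop:complete}
The topologies of $d_H$ and $d_H'$ on $\IH$ are equal and separable. The metric $d_H'$ is complete and $d_H$ is not.
\end{proposition}

\begin{proof}
Let $d_H(\beta_n,\beta)\to0$ and $\varepsilon>0$. Choose blocks $U_1,\dots,U_k$ of $\beta$, from left to right, with $\|\beta\|-\sum_j|U_j|<\varepsilon$. By Lemma \ref{lem:ends}(b),
\begin{equation}\label{eq:match}
 (U_j,U_j^n)_{1\le j\le k}
\end{equation}
is a correspondence from $\beta$ to $\beta_n$ for large $n$. Since $|U_j^n|\to|U_j|$ and $\|\beta_n\|\to\|\beta\|$, its Hausdorff distortion tends to $\|\beta\|-\sum_j|U_j|<\varepsilon$. Hence $d_H'(\beta_n,\beta)\to0$. As $d_H\le d_H'$, the topologies agree, and they are separable by (F1).

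For $r>0$, let $C_\beta^r:=\{t\in\R\colon\rho_\beta(t)\le r\}$. Then
\begin{equation}\label{eq:tube}
 \Leb(C_\beta^r)=2r+\sum_{U\in\beta}\min\{|U|,2r\}.
\end{equation}
For any correspondence $\phi$ from $\beta$ to $\gamma$, replacing each $U$ by $\phi U$ changes this sum by at most $e(\phi)$, and leaves part of the analogous sum for $\gamma$. Therefore
\begin{equation}\label{eq:lip}
 \Leb(C_\beta^r)\le\Leb(C_\gamma^r)+d_H'(\beta,\gamma).
\end{equation}
Now let $(\beta_n)$ be $d_H'$-Cauchy. It is $d_H$-Cauchy, so by (F1) the sets $C_{\beta_n}$ converge to a compact set $C\subset[0,\infty)$, which contains $0$. Given $\varepsilon>0$, fix $m$ such that $d_H'(\beta_n,\beta_m)\le\varepsilon$ for all $n\ge m$. For each $r>0$ we have $C\subset C_{\beta_n}^r$ for large $n$, so \eqref{eq:lip} gives $\Leb(C)\le\Leb(C_{\beta_m}^r)+\varepsilon$. Letting $r\downarrow0$ yields $\Leb(C)\le\varepsilon$. Thus $C$ is null, and $C=C_\beta$ for some $\beta\in\IH$. Then $\beta_n\to\beta$ under $d_H$, and hence under $d_H'$.

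Finally, the partitions of $[0,1]$ into $n$ equal blocks are $d_H$-Cauchy. They have no limit in $\IH$, because their sets of partition points converge to $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:borel}
Under $d_H$, the set $\IA$ is Borel in $\IH$, and $\beta\mapsto\D_\beta(t)$ is Borel on $\IA$ for each $t$. The partitions with finitely many blocks belong to $\IA$ and are dense in $\IH$.
\end{proposition}

\begin{proof}
Define $N_h^\circ$ like $N_h$, but with $b<t$ in place of $b\le t$. If $(\beta_n,t_n)\to(\beta,t)$, then by Lemma \ref{lem:ends}(b) the finitely many blocks $U$ counted by $N^\circ_h(\beta,t)$ give, for large $n$, distinct blocks $U^n$ counted by $N^\circ_h(\beta_n,t_n)$. So $N_h^\circ$ is lower semicontinuous on $\IH\times[0,\infty]$, and $N_h(\beta,t)=\lim_{k\to\infty}N_h^\circ(\beta,t+1/k)$ is jointly Borel.

Let $\Dinf_\beta(t)$ and $\Dsup_\beta(t)$ be the lower and upper limits in \eqref{eq:div}. Both are non-decreasing in $t$. Since $N_h$ is right-continuous in $h$, they can be computed along rational $h$, so both are jointly Borel. This proves the claim about $\D_\beta(t)$. It also shows that the set $G$ and the passage times $\tau_q$ defined by
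\[
 G:=\{(\beta,t)\colon\Dinf_\beta(t)=\Dsup_\beta(t)<\infty\},\qquad
 \tau_q(\beta):=\inf\{r\in\Qp\colon\Dsup_\beta(r)>q\}\in[0,\infty]
\]
are Borel. To see that $\IA$ is Borel, it therefore suffices to check that
\begin{equation}\label{eq:test}
 \IA=\bigcap_{q\in\Qp}\big\{\beta\in\IH\colon(\beta,q)\in G\text{ and }(\beta,\tau_q(\beta))\in G\big\}.
\end{equation}
The inclusion $\subset$ holds by definition. Let $\beta$ belong to the right-hand side, and suppose that $(\beta,t)\notin G$ for some $t\in[0,\|\beta\|]$. Comparison with a rational above $t$ shows that $\Dsup_\beta(t)<\infty$, so $\Dinf_\beta(t)<q<\Dsup_\beta(t)$ for some $q\in\Qp$. For $r\in\Qp$, monotonicity gives
\[
 \Dsup_\beta(r)=\Dinf_\beta(r)<q\quad\text{if }r<t,\qquad\text{and}\qquad\Dsup_\beta(r)>q\quad\text{if }r\ge t.
\]
Hence $t=\tau_q(\beta)$, contradicting $(\beta,\tau_q(\beta))\in G$. This proves \eqref{eq:test}.

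A partition with finitely many blocks has diversity identically zero. Placing blocks $U_1,\dots,U_k$ of any $\beta\in\IH$ end to end, in their original order, gives such a partition within $d_H'$-distance $\|\beta\|-\sum_j|U_j|$ of $\beta$. This bound can be made arbitrarily small.
\end{proof}

We now identify the $d_\alpha$-convergent sequences.

\begin{proposition}\label{prop:conv}
For $\beta,\beta_1,\beta_2,\ldots\in\IA$, the following are equivalent:
\begin{enumerate}
 \item[\rm(1)] $d_\alpha(\beta_n,\beta)\to0$;
 \item[\rm(2)] $d_H(\beta_n,\beta)\to0$ and $\D_{\beta_n}(q)\to\D_\beta(q)$ for all $q\in\Qp\setminus C_\beta$;
 \item[\rm(3)] $d_H(\beta_n,\beta)\to0$ and $w_q(\beta_n)\to w_q(\beta)$ for all $q\in\Qp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $d_H\le d_\alpha$, we may assume throughout that $d_H(\beta_n,\beta)\to0$. If $q>\|\beta\|$, then $q>\|\beta_n\|$ for large $n$. For such $q$, the convergence in (2) therefore says exactly that
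\begin{equation}\label{eq:total}
 \D_{\beta_n}(\infty)\to\D_\beta(\infty).
\end{equation}

(1)$\Rightarrow$(2). Choose correspondences $\phi_n$ from $\beta$ to $\beta_n$ with $\alpha$-distortions $\delta_n\to0$. Quantity (iv) gives \eqref{eq:total}, so it remains to consider $q$ in a block $U\in\beta$. Let $n$ be so large that $\delta_n<\rho_\beta(q)$. Then $e(\phi_n)<|U|$, so $U$ is matched, and $q\in\phi_nU$ by Lemma \ref{lem:ends}(a). Quantity (iii) now gives $|\D_{\beta_n}(q)-\D_\beta(q)|\le\delta_n$.

(2)$\Rightarrow$(1). Given $\varepsilon>0$, take the correspondences \eqref{eq:match}, for which (i) and (ii) are eventually less than $\varepsilon$. Pick rationals $q_j\in U_j$, $1\le j\le k$. For large $n$ we have $q_j\in U_j^n$ for all $j$, so (iii) equals $\max_j|\D_\beta(q_j)-\D_{\beta_n}(q_j)|$, which tends to $0$. So does (iv), by \eqref{eq:total}.

(2)$\Leftrightarrow$(3). We have $\rho_{\beta_n}(q)\to\rho_\beta(q)$. For $q\notin C_\beta$ this limit is positive, so the convergences in (2) and (3) are equivalent. For $q\in C_\beta$ the limit is zero, and (2) gives, through \eqref{eq:total},
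\[
 0\le w_q(\beta_n)\le\rho_{\beta_n}(q)\,\D_{\beta_n}(\infty)\longrightarrow0=w_q(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By Proposition \ref{prop:conv}, the map $\beta\mapsto(\beta,w(\beta))$ is a homeomorphism from $(\IA,d_\alpha)$ onto its image. By Proposition \ref{prop:borel} and the continuity of $\beta\mapsto\rho_\beta(q)$, the set $\IA$ and the functions $w_q$ are Borel under $d_H$. Hence so are the map $w$ and the image
\[
 \bigcap_{q\in\Qp}\big\{(\beta,x)\in\IA\times\R^{\Qp}\colon x_q=w_q(\beta)\big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b)--(d)]
By Proposition \ref{prop:complete}, we need not distinguish between the topologies of $d_H$ and $d_H'$.

(b) The $d_\alpha$-topology is finer because $d_H\le d_\alpha$. Let $\eta$ consist of consecutive blocks of masses $k^{-1/\alpha}$, $k=1,2,\dots$, which are summable. Only finitely many blocks lie to the left of any $t<\|\eta\|$, while $N_h(\eta,\|\eta\|)=\#\{k\ge1\colon k<h^{-\alpha}\}$. Thus $\eta\in\IA$ and $\D_\eta(\infty)=\Gamma(1-\alpha)$. By Proposition \ref{prop:borel}, $\eta$ is a $d_H$-limit of partitions with finitely many blocks. By (iv), all of these are at $d_\alpha$-distance at least $\Gamma(1-\alpha)$ from $\eta$. So the topologies differ.

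(c) By Theorem \ref{thm:graph}, each $d_\alpha$-open set is the preimage of an open subset of $\IH\times\R^{\Qp}$ under $\beta\mapsto(\beta,w(\beta))$. This map is Borel under $d_H$, since its two components are Borel maps into separable metrizable spaces. Thus $d_\alpha$-open sets are $d_H$-Borel. Conversely, $d_H$-open sets are $d_\alpha$-open by (b).

(d) The space $\IH\times\R^{\Qp}$ is Polish by Proposition \ref{prop:complete}. By (F2), each of its Borel subsets is homeomorphic to a Borel subset of $[0,1]^{\mathbb N}$. By Theorem \ref{thm:graph}, so is $(\IA,d_\alpha)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aldous}
D.~J. Aldous.
\newblock Exchangeability and related topics.
\newblock In {\em \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII---1983}, Lecture Notes in Math. 1117, pages 1--198. Springer, 1985.

\bibitem{BBI}
D.~Burago, Y.~Burago, and S.~Ivanov.
\newblock {\em A course in metric geometry}.
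\newblock Graduate Studies in Mathematics 33. American Mathematical Society, 2001.

\bibitem{FPRW16}
N.~Forman, S.~Pal, D.~Rizzolo, and M.~Winkel.
\newblock Diffusions on a space of interval partitions with Poisson--Dirichlet stationary distributions.
\newblock arXiv:1609.06706, 2016.

\bibitem{PartA}
N.~Forman, S.~Pal, D.~Rizzolo, and M.~Winkel.
\newblock Diffusions on a space of interval partitions: construction from marked L\'evy processes.
\newblock arXiv:1909.02584, 2019.

\bibitem{FPRW}
N.~Forman, S.~Pal, D.~Rizzolo, and M.~Winkel.
\newblock Metrics on sets of interval partitions with diversity.
\newblock {\em Electron. Commun. Probab.}, 25:1--16, 2020. doi:10.1214/20-ECP317.
\newblock Numbering and descriptions of proofs refer to arXiv:1907.02132v1.

\bibitem{AD}
N.~Forman, S.~Pal, D.~Rizzolo, and M.~Winkel.
\newblock The Aldous diffusion: a stationary evolution of the Brownian CRT.
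\newblock arXiv:2305.17269, 2023.

\bibitem{GP}
A.~Gnedin and J.~Pitman.
\newblock Regenerative composition structures.
\newblock {\em Ann. Probab.}, 33(2):445--479, 2005.

\bibitem{Kechris}
A.~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Graduate Texts in Mathematics 156. Springer, 1995.

\bibitem{LP}
M.~L. Lapidus and C.~Pomerance.
\newblock The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums.
\newblock {\em Proc. London Math. Soc. (3)}, 66(1):41--69, 1993.

\bibitem{CSP}
J.~Pitman.
\newblock {\em Combinatorial stochastic processes}.
\newblock Lecture Notes in Math. 1875. Springer, 2006.

\end{thebibliography}

\end{document}
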